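\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}

\begin{document}
\title[Nash images of Euclidean spaces: a short proof]{A short proof of the characterization of Nash images of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
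We give a short proof of Fernando's theorem that a semialgebraic set of dimension $d$ is a Nash image of $\R^d$ exactly when it is connected by analytic paths. We sweep the set with a piecewise Nash family of paths and round off all the corners with one explicit formula. Resolution of singularities, blow-ups, triangulations and Nash approximation theorems are not needed. The published theorem lists three further conditions, among them the one conjectured by Shiota. We show that, as printed, they are sufficient for $d\leq2$ and insufficient for every $d\geq3$. They characterize Nash images in all dimensions once their paths are required to leave the regular locus at only finitely many instants.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A map on an open semialgebraic set is \emph{Nash} if it is analytic and its graph is semialgebraic. By Tarski's theorem the image of such a map is semialgebraic. In 1990 Gamboa and Shiota raised the converse question; its history is told in \cite[\S1]{fe1}.

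\begin{prob}\label{prob}
Decide which semialgebraic sets $S\subset\R^n$ are Nash images of $\R^m$, that is, have the form $f(\R^m)$ with $f:\R^m\to\R^n$ Nash.
\end{prob}

Problem \ref{prob} was solved by Fernando \cite[Main Thm.1.4]{fe1}. His proof reduces $S$ to a set with normal-crossings boundary by Hironaka's theorems and further blow-ups. It then passes to a Nash manifold by means of drilling blow-ups, Nash collars and Nash doubles, and removes the simplices of a triangulation one at a time. Carbone and Fernando have since given two proofs of the analogous result for compact sets and closed balls \cite{cf1,cf2}, both of which depend on desingularization. Our purpose is to solve Problem \ref{prob} by a direct construction.

\subsection{Main result}
Let $X$ be the Zariski closure of $S$, and let $\Reg(X)$ consist of the points of $X$ at which its complexification is non-singular. The \emph{regular locus} $\Reg(S)$ is the interior of $S\cap\Reg(X)$ in $\Reg(X)$. A path $\alpha:[0,1]\to S$ is analytic (or Nash) if it extends to such a map around $[0,1]$. We call a path \emph{clean} if $\alpha(t)\in\Reg(S)$ for all but finitely many $t$.

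\begin{mthm}\label{main}
For a non-empty semialgebraic set $S\subset\R^n$ of dimension $d$, consider these conditions:
\begin{itemize}
\item[(i)] Some Nash map $\R^d\to\R^n$ has image $S$.
\item[(ii)] Some Nash map $\R^m\to\R^n$ with $m\geq d$ has image $S$.
\item[(iii)] Any two points of $S$ are joined by a Nash path in $S$.
\item[(iv)] Any two points of $S$ are joined by an analytic path in $S$.
\item[(v)] $S$ has pure dimension, and some Nash path in $S$ visits every connected component of $\Reg(S)$.
\item[(vi)] $S$ has pure dimension, and some analytic path in $S$ visits every connected component of $\Reg(S)$.
\item[(vii)] $S$ is \emph{well-welded}: it has pure dimension, and any two of its points are joined by a continuous semialgebraic path $\alpha$ in $S$ that is Nash near each $t\in(0,1)$ with $\alpha(t)\notin\Reg(S)$.
\end{itemize}
Let {\rm(v*), (vi*), (vii*)} be the last three conditions with `path' replaced by `clean path'. Then:
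\begin{itemize}
\item[(a)] Conditions {\rm(i)--(iv)} and {\rm(v*)--(vii*)} are equivalent. In particular they imply {\rm(v)--(vii)}.
\item[(b)] If $d\leq2$, all ten conditions are equivalent.
\item[(c)] For each $d\geq3$ some compact $S\subset\R^d$ of dimension $d$ satisfies {\rm(v)--(vii)} but not {\rm(i)--(iv)}.
\end{itemize}
\end{mthm}

In \cite[Main Thm.1.4]{fe1} conditions (i)--(vii) are claimed to be equivalent in every dimension, and (i) $\Longleftrightarrow$ (vi) is Shiota's conjecture as recorded in \cite[Conj.1.3]{fe1}. By (c), \emph{these two statements are false as printed}. Part (a) keeps the characterization (i)--(iv) unchanged and repairs the other three conditions. The repair is mild, since an analytic path is clean unless it lies entirely in the Zariski closure of $S\setminus\Reg(S)$.

To prove (i), we regard a map $\R\times\R^{d-1}\to S$ as a family of paths and give a separate task to each of finitely many time intervals. For $d\geq2$, two intervals sweep out a $d$-dimensional cell of $S$, and they still do so after a small perturbation. The rest of $S$ has dimension at most $d-1$, so the family can pass through all of it at finitely many instants. We join these pieces and smooth the corners with a perturbation that vanishes to high order at those instants.

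\subsection{Related work and borrowed ideas}
Moving a simple set along a path, with high order control where the path meets the boundary, is the method of Fernando--Ueno \cite{fu} and Carbone--Fernando \cite{cf1} for compact sets. For a single path, Proposition \ref{round} is close to the `smart Nash curve' theorem of \cite{fe2}, which is proved there by desingularization. Truncation of analytic arcs and stability of surjectivity under perturbation appear in \cite[\S2]{fe1}. Lemma \ref{tou} uses the substitution behind Tougeron's implicit function theorem \cite[Ch.III]{to}. Lemma \ref{wing} is a variant of the Nash wing lemma \cite[\S9.7]{bcr}. Replacing $|t|$ by $\sqrt{t^2+\veps^2}$ is a classical device in Nash approximation. We prove all of these in the form we need, and use no result from \cite{cf1,cf2,fe1,fe2,fu}.

\subsection{Structure of the article}
Section \ref{s2} collects standard facts and a lemma on tubular retractions. In Section \ref{s3} we smooth piecewise Nash families of paths, and in Section \ref{s4} we construct such families. Part (a) of Theorem \ref{main} is proved in Section \ref{s5}. Section \ref{s6}, which is not needed for (a), contains the proofs of (b) and (c).

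\section{Preliminaries on semialgebraic sets and Nash retractions}\label{s2}

\subsection{Cells and choice}\label{cells}
Every semialgebraic set $T$ is a finite disjoint union of \emph{cells}, that is, Nash manifolds Nash diffeomorphic to some $\R^e$ \cite[Prop.2.9.10]{bcr}. The Zariski closure of $T$ has the dimension of $T$, and $\dim(\cl(T)\setminus T)<\dim T$ if $T\neq\varnothing$ \cite[\S2.8]{bcr}. A semialgebraic family of non-empty sets has a semialgebraic choice function. The discontinuities of a semialgebraic map on an open subset of $\R^k$ form a set of dimension $<k$. For the last two facts see \cite[Ch.3, Ch.6]{vdd}.

\subsection{\L ojasiewicz's inequality}\label{loj}
Let $p$ be a polynomial on $\R^k$ and $\veps$ a positive continuous semialgebraic function on $\{p\neq0\}$. For each large integer $N$ there are $c>0$ and an integer $L\geq0$ such that
\begin{equation}\label{eqloj}
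c\,p(q)^{2N}(1+\|q\|^2)^{-L}<\veps(q)\quad\text{whenever }p(q)\neq0.
\end{equation}
Indeed, $p^{2N}/\veps$ extends continuously to $\R^k$, so it has polynomial growth \cite[Prop.2.6.4, Prop.2.6.2]{bcr}. We also use the subanalytic inequality in one variable: a continuous subanalytic function near $0\in\R$ that is positive for $t\neq0$ exceeds some power of $|t|$ for small $t\neq0$ \cite[Thm.6.4]{bm}.

\subsection{The retraction onto the regular locus}\label{ret}
From here to the end of Section \ref{s4}, $S$ has pure dimension $d\geq1$ and $M:=\Reg(S)$. Then $M$ is a Nash manifold of dimension $d$, open in $X$ and dense in $S$. Fix a Nash tubular neighborhood $\rho:U\to M$ \cite[Cor.8.9.5]{bcr}. Thus $U\subset\R^n$ is an open semialgebraic neighborhood of $M$, the map $\rho$ is Nash, and $\rho(z+\xi)=z$ for all $(z,\xi)$ in a neighborhood of the zero section of the normal bundle of $M$.

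Let $\Dd$ be the set of polynomials $\delta=\det(DP\cdot DP^{\top})$, where $P=(P_1,\ldots,P_{n-d})$ is a tuple of polynomials vanishing on $X$ and $DP$ is its Jacobian matrix. If $d=n$, we set $\delta=1$. By the Jacobian criterion, at each point of $M$ some $\delta\in\Dd$ is non-zero.

The neighborhood $U$ becomes thin near $S\setminus M$. The next lemma says that $\rho$ nevertheless extends analytically there after rescaling. It is our substitute for desingularization.

\begin{lem}\label{tou}
For each $\delta\in\Dd$ there is an analytic map $R$, from an open neighborhood of $\R^n\times\{0\}$ in $\R^n\times\R^n$ to $\R^n$, such that $R(y,0)=y$ and
\[
R(y,v)=\rho(y+\delta(y)^2v)
\]
whenever $R(y,v)$ is defined, $y\in M$, and the segment $[y,y+\delta(y)^2v]$ lies in $U$.
\end{lem}
\begin{proof}
Let $P$ define $\delta$, and put $\Psi(z,\lambda):=(z+DP(z)^\top\lambda,P(z))$ on $\R^n\times\R^{n-d}$. The Jacobian matrix $J$ of $\Psi$ at $(y,0)$ has determinant $\pm\delta(y)$. Hence $JJ'=\delta I$ for a matrix $J'$ polynomial in $y$, where we write $\delta$ for $\delta(y)$. Taylor's formula gives
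\[
\Psi((y,0)+\delta u)-\Psi(y,0)=\delta Ju+\delta^2E(y,u)=\delta J\big(u+J'E(y,u)\big),
\]
with $E$ polynomial and of order $\geq2$ in $u$. By the implicit function theorem, the equation $u+J'E(y,u)=J'\cdot(v,0)$ has an analytic solution $u(y,v)$ near $\R^n\times\{0\}$ with $u(y,0)=0$. We take its domain star-shaped in $v$. Set $(z,\lambda):=(y,0)+\delta u(y,v)$ and $R(y,v):=z$.

Let $y\in M$. Then $\Psi(y,0)=(y,0)$, so
\[
P(z)=0\quad\text{and}\quad y+\delta^2v=z+DP(z)^\top\lambda.
\]
If $\delta(y)=0$, both sides of the claimed identity equal $y$. Otherwise $\{P=0\}$ is a $d$-manifold near $y$, so it coincides there with $M$. For small $v$ we get $z\in M$, with $DP(z)^\top\lambda$ a small normal vector at $z$. Hence $z=\rho(y+\delta^2v)$. The identity for general $v$ follows by analytic continuation along $sv$, $0\leq s\leq1$.
\end{proof}

\section{A main ingredient: Rounding off corners}\label{s3}

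\begin{define}\label{tour}
Let $m\geq0$ and let $I\subset\R$ be a closed interval, bounded or not. An \emph{$m$-tour over $I$} is a continuous map $f:I\times\R^m\to S$, together with disjoint finite sets $A,B\subset\Int(I)$, such that:
\begin{itemize}
\item[(T1)] Over each connected component of $I\setminus A$, the map $f$ is the restriction of a Nash map $\R\times\R^m\to\R^n$.
\item[(T2)] $f(t,x)\in M$ whenever $t\notin B$.
\item[(T3)] For each $b\in B$ there are $\delta\in\Dd$ and $k\geq0$ such that $\delta\circ f=(t-b)^ku$ near $\{b\}\times\R^m$, with $u$ analytic and nowhere zero.
\end{itemize}
The points of $A$ are the \emph{corners} of $f$, and those of $B$ are its \emph{crossings}.
\end{define}

If $f$ does not depend on $x$, then (T3) follows from (T1) and (T2): take any $\delta$ that is non-zero at $f(t)$ for some $t\neq b$ close to $b$. Tours can be translated and reversed in $t$. Two tours can be concatenated when one ends with the map $\R^m\to M$ with which the other begins. The junction then becomes a corner.

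\begin{prop}[Rounding off]\label{round}
Let $f$ be an $m$-tour over $\R$ and put $\Omega:=(\R\setminus B)\times\R^m$. Let $W$ be an open semialgebraic neighborhood of the graph of $f|_\Omega$ in $\Omega\times M$. Then there is a Nash map $g:\R^{1+m}\to S$ such that $g=f$ on $B\times\R^m$ and the graph of $g|_\Omega$ lies in $W$.
\end{prop}
\begin{proof}
Let $a_1<\cdots<a_r$ be the corners and $f_0,\ldots,f_r$ the successive Nash maps of (T1). As $f_i=f_{i-1}$ on $\{t=a_i\}$, we have $f_i-f_{i-1}=2(t-a_i)h_i$ with $h_i$ Nash on $\R^{1+m}$. With $h_0:=\frac12(f_0+f_r)$, telescoping gives
\[
f=h_0+\sum_{i=1}^r|t-a_i|\,h_i.
\]

Write $q:=(t,x)$. The set $W':=\{(q,z)\in\Omega\times U:(q,\rho(z))\in W\}$ is open in $\R^{1+m}\times\R^n$. Let $\veps(q)$ be the minimum of $1$ and the distance from $(q,f(q))$ to the complement of $W'$. This function is continuous, semialgebraic and positive on $\Omega$. By \eqref{eqloj} we can choose
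\[
\mu(q):=c\,(1+\|q\|^2)^{-L}\prod_{b\in B}(t-b)^{2N}
\]
so that $\mu\sum_{i=1}^r\|h_i\|<\veps$ on $\Omega$ and $N$ exceeds all the exponents $k$ in (T3). Define
\begin{equation}\label{formula}
F:=h_0+\sum_{i=1}^r\sqrt{(t-a_i)^2+\mu^2}\;h_i.
\end{equation}
The radicands never vanish, because $A\cap B=\varnothing$. Hence $F$ is Nash on $\R^{1+m}$. On $\Omega$ we have $\|F-f\|\leq\mu\sum_{i=1}^r\|h_i\|<\veps$. So for $q\in\Omega$ the segment $[f(q),F(q)]$ lies in $U$, and $(q,\rho(F(q)))\in W$.

Put $g:=\rho\circ F$ on $\Omega$ and $g:=f$ on $B\times\R^m$. This map is semialgebraic, takes values in $S$, and is analytic on $\Omega$. It remains to check analyticity at a point $(b,x)$ with $b\in B$. Near this point
\[
F-f=\mu^2\sum_{i=1}^r\frac{h_i}{\sqrt{(t-a_i)^2+\mu^2}+|t-a_i|}
\]
is an analytic multiple of $(t-b)^{4N}$. By (T3) we can write $F=f+(\delta\circ f)^2v$, where $v$ is analytic and vanishes on $\{t=b\}$. Lemma \ref{tou} gives $g=R(f,v)$ near $(b,x)$, so $g$ is analytic there.
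\end{proof}

\begin{remark}\label{control}
Let $\phi:\R^d\to C$ be a Nash diffeomorphism onto an open subset of $M$. Let $K$ be a semialgebraic set, closed in $\Omega$, with $f(K)\subset C$. Then we may require
\begin{equation}\label{close}
g(K)\subset C\quad\text{and}\quad\|\phi^{-1}\circ g-\phi^{-1}\circ f\|<1\ \text{ on }K.
\end{equation}
To do so, let $W$ be the union of the open sets $(\Omega\setminus K)\times M$ and
\[
\{(q,y)\in\Omega\times C:\ f(q)\in C,\ \|\phi^{-1}(y)-\phi^{-1}(f(q))\|<1\}.
\]
By intersecting such sets we can impose \eqref{close} for finitely many pairs $(K,\phi)$ at once.
\end{remark}

\section{Building tours}\label{s4}

\subsection{Wings}
An \emph{$m$-wing} is an $m$-tour $w$ over $[-1,1]$ with $A=\varnothing$ and $B=\{0\}$. Its \emph{axis} is the set $w(\{0\}\times\R^m)$.

\begin{lem}\label{wing}
Every semialgebraic set $T\subset S$ of dimension $e\leq m$ is the union of the axes of finitely many $m$-wings.
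\end{lem}
\begin{proof}
We use induction on $e$, starting from $T=\varnothing$. We may assume that $T=\phi(\R^e)$ is a cell, and it is enough to cover it up to a semialgebraic set of dimension $<e$.

\smallskip
\noindent\emph{Step 1. A Nash family of arcs.} As $M$ is dense in $S$, there is a semialgebraic map $\gamma:(0,1)\times\R^e\to M$ with $\|\gamma(s,x)-\phi(x)\|<s$. Choose a square-free polynomial $Q(s,x,y)\neq0$ that vanishes on the graphs of all the coordinates $\gamma_i$. Let $\ell\geq1$ be its degree in $y$ and put $\kappa:=\ell!$. Choose a polynomial $\Delta(s,x)\neq0$ that vanishes at the discontinuities of $\gamma$ and is divisible by the leading coefficient and the discriminant of $Q$ in $y$. Write $\Delta=s^j\Delta_0$ with $\Delta_0(0,\cdot)\not\equiv0$. Define
\[
\omega(t,x):=\gamma(t^{2\kappa},x)\ \text{ for }0<|t|<1,\qquad\omega(0,x):=\phi(x).
\]
We claim that $\omega$ is Nash on $V:=\{(t,x):|t|<1,\ \Delta_0(t^{2\kappa},x)\neq0\}$.

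Where $\Delta\neq0$, each $\gamma_i$ is a continuous simple root of $Q$, hence analytic. This settles the points with $t\neq0$. Now let $(0,x_0)\in V$, and take a complex polydisc centered there on which $\Delta_0$ has no zero. The complement of $\{s=0\}$ in it has fundamental group $\mathbb Z$, and over this complement the roots of $Q$ form an $\ell$-sheeted covering. So the roots of $Q(\tau^\kappa,x,y)$ are single-valued holomorphic functions for $\tau\neq0$. Their products with the leading coefficient are locally bounded, so they have at worst poles along $\{\tau=0\}$.

For real $x$ and $\tau>0$, the continuous function $\gamma_i(\tau^\kappa,x)$ is one of these roots, and it tends to $\phi_i(x)$ as $\tau\to0$. The Laurent coefficients of negative index of this root therefore vanish for real $x$, and hence identically. So the root is holomorphic at $(0,x_0)$. Substituting $\tau=t^2$ proves the claim.

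\smallskip
\noindent\emph{Step 2. Condition {\rm(T3)}.} Let $C$ be a connected component of $\{x:\Delta_0(0,x)\neq0\}$. Since $\omega(t,x)\in M$ for $t\neq0$, some $\delta\in\Dd$ has $\delta\circ\omega\not\equiv0$ on the component of $V$ containing $\{0\}\times C$. Near $\{0\}\times C$ write $\delta\circ\omega=t^ku$, with $u$ Nash and $u(0,\cdot)\not\equiv0$. Decompose each set $\{x\in C:u(0,x)\neq0\}$ into cells. The resulting $e$-dimensional cells cover $\R^e$ up to a set of dimension $<e$.

Let $\psi(\R^e)$ be one of them. By \eqref{eqloj} with $p=1$, there is a positive Nash function $\nu$ on $\R^e$ with $\nu(x)<\dist((0,\psi(x)),\R^{1+e}\setminus V)$. The map
\[
w(t,x,x'):=\omega\Big(\frac{\nu(x)\,t}{1+t^2},\psi(x)\Big)
\]
is Nash on $\R\times\R^e\times\R^{m-e}$. It restricts to an $m$-wing with axis $\phi(\psi(\R^e))$, as required.
\end{proof}

\subsection{Links}
Two points of $M$ are \emph{linked} if they are the end points of a $0$-tour over a compact interval. This is an equivalence relation.

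\begin{lem}\label{link}
Points in the same connected component of $M$ are linked. Moreover, let $\alpha:[0,1]\to S$ be a clean continuous path that is analytic near each $t\in(0,1)$ with $\alpha(t)\notin M$. Then all the points of $M$ on $\alpha$ are linked.
\end{lem}
\begin{proof}
Each point of $M$ has a neighborhood Nash diffeomorphic to $\R^d$, and straight segments in this chart are $0$-tours. So the equivalence classes are open, which gives the first assertion.

For the second, it is enough to cross each of the finitely many instants of $(0,1)$ at which $\alpha\notin M$. Translate such an instant to $0$, and choose $\delta\in\Dd$ with $\delta\circ\alpha\not\equiv0$ near $0$. Let $F$ be a Taylor polynomial of $\alpha$ at $0$ of high degree. Then $F=\alpha+(\delta\circ\alpha)^2v$, with $v$ analytic and $v(0)=0$. By \S\ref{loj} we also have $\|F(t)-\alpha(t)\|<\dist(\alpha(t),\R^n\setminus U)$ for small $t\neq0$.

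By Lemma \ref{tou}, for some $\veps>0$ the analytic arc $\beta:=R(\alpha,v)$ equals $\rho\circ F$ on $0<|t|<\veps$. Hence $\beta$ is Nash, and $\beta(0)=\alpha(0)\in S$. For $0<|t|<\veps$, the connected set $\rho([\alpha(t),F(t)])\subset M$ contains both $\alpha(t)$ and $\beta(t)$. Finally, $t\mapsto\beta(\veps t/(1+t^2))$ is a $0$-tour over $[-1,1]$ from $\beta(-\veps/2)$ to $\beta(\veps/2)$.
\end{proof}

\begin{lem}\label{glue}
Assume that any two points of $M$ are linked. Given finitely many $m$-tours over compact intervals, there is an $m$-tour over $\R$ that runs through translates of them, in the given order, on disjoint intervals. The same holds if the first interval is unbounded below, or the last is unbounded above, or both.
\end{lem}
\begin{proof}
At an end point of its interval, a tour is a Nash map $\psi:\R^m\to M$. The tour $(t,x)\mapsto\psi(tx)$ over $[0,1]$ joins a constant map to $\psi$. Any two constant maps are joined by a tour independent of $x$. Insert such tours between the given ones, and prolong the result to $\R$ by maps independent of $t$.
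\end{proof}

\section{Semialgebraic sets connected by analytic paths as Nash images}\label{s5}

We now prove Theorem \ref{main}(a). If $d=0$, each of the ten conditions says that $S$ is a point, so let $d\geq1$. The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) and (v*) $\Rightarrow$ (vi*) are clear. All the others pass through the condition
\begin{itemize}
\item[(L)] \emph{$S$ has pure dimension and any two points of $M=\Reg(S)$ are linked.}
\end{itemize}

\subsection{The conditions on paths}\label{paths}
By Lemma \ref{link}, both (vi*) and (vii*) imply (L).

Assume (iv). An analytic path that starts outside an algebraic set $Y$ meets $Y$ at only finitely many instants. First let $Y$ be the Zariski closure of the set of points where $S$ has local dimension $<d$. As $\dim Y<d$, there is a point in $S\setminus Y$. Joining it to the other points shows that $S\setminus Y$ is dense in $S$, so $S$ has pure dimension. Next let $Y$ be the Zariski closure of $S\setminus M$, and fix a point of $M\setminus Y$. The analytic paths starting there are clean, so Lemma \ref{link} gives (L).

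Conversely, assume (L), and let $y_1,\ldots,y_k\in S$, with repetitions allowed. By Lemma \ref{wing} each $\{y_i\}$ is the axis of a $0$-wing. Lemma \ref{glue} and Proposition \ref{round} give a Nash map $\R\to S$ that passes through $y_1,\ldots,y_k$ at distinct instants and lies in $M$ at all but finitely many instants. This proves (iii), (v*) and (vii*).

It remains to prove (L) $\Rightarrow$ (i). Decompose $M$ into cells, and let $\phi_i:\R^d\to C_i$, $1\leq i\leq r$, be Nash diffeomorphisms onto those of dimension $d$. The sets $C_i$ are open in $S$, and $T:=S\setminus\bigcup_iC_i$ has dimension $\leq d-1$. By Lemma \ref{wing}, fix finitely many $(d-1)$-wings whose axes cover $T$.

\subsection{The case $d\geq2$}
Consider the Nash diffeomorphism $\sigma_1(t,x):=(t(3+\|x\|^2),x)$ of $\R\times\R^{d-1}$. Let $\sigma_2$ be $\sigma_1$ followed by the exchange of the first two coordinates. The maps $\phi_i\circ\sigma_j$, restricted to the slab $K:=[-1,1]\times\R^{d-1}$, are tours without corners or crossings. Join these $2r$ tours and the wings by Lemma \ref{glue}. Then apply Proposition \ref{round}, imposing \eqref{close} on each of the $2r$ translated slabs. We obtain a Nash map $g:\R^d\to S$. Its image contains the axes of the wings, and hence $T$.

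Let us show that the image contains $\phi_i(y)$ for every $y\in\R^d$. By symmetry we may assume $|y_1|\leq|y_2|$. After a translation in $t$, the map $G:=\phi_i^{-1}\circ g$ is defined on $K$ and satisfies $\|G-\sigma_1\|<1$ there. Let $D$ be the closed unit ball centered at $y$. Each $z\in D$ has $|z_1|\leq|z_2|+2\leq3+z_2^2$, so $\sigma_1^{-1}(D)\subset K$. The continuous map
\[
z\mapsto y+z-G(\sigma_1^{-1}(z))
\]
sends $D$ into itself. By Brouwer's theorem it has a fixed point $z$, and then $G(\sigma_1^{-1}(z))=y$. Thus $g(\R^d)=S$.

\subsection{The $1$-dimensional case}
Here slabs are compact, so the ends of the arcs $C_i$ need attention. Consider the $2r$ charts $\phi(s)=\phi_i(\pm s)$. The \emph{end} given by $\phi$ is \emph{attached} if $\phi(s)$ converges to a point of $S$ as $s\to+\infty$, and \emph{free} otherwise.

\smallskip
\noindent\emph{Step 1. At most two ends are free.} Form a graph on $\{1,\ldots,r\}$, joining $i\neq j$ when some analytic arc germ in $S$ has one half in $C_i$ and the other in $C_j$. This graph is connected, because (iii) holds by \S\ref{paths} and a non-constant Nash path meets the finite set $T$ at only finitely many instants.

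The center of such an arc germ lies outside $C_i\cup C_j$, so its halves trace attached ends of $C_i$ and $C_j$. By the identity principle the arc stays in one irreducible analytic component of the germ of the curve $X$. By Puiseux's theorem such a component has exactly two half-branches (see \cite[\S3]{mi}). So each of the two ends determines the other. Hence the $r-1$ edges of a spanning tree account for $2r-2$ different attached ends.

\smallskip
\noindent\emph{Step 2. Construction of the map.} To each of the $2r$ charts $\phi$ we assign a $0$-tour and an interval $K$. If the end is free, take $\phi$ itself over $K:=[-1,+\infty)$.

If the end is attached, its limit $y$ lies outside $\phi(\R)$. The Nash curve selection lemma \cite[Prop.8.1.13]{bcr} gives a Nash map $\gamma:(-1,1)\to\R^n$ with $\gamma(0)=y$ and $\gamma((0,1))\subset\phi([0,+\infty))$. Over $[-2,-1]$ go from $\phi(-1)$ to $\gamma(\frac12)$, affinely in the chart $\phi$. Continue with $\gamma(t^2/(1+t^2))$ over $[-1,1]$, with a crossing at $0$. Put $K:=[-2,0)$.

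In both cases the tour, read on $K$ in the chart $\phi$, starts at $-1$ and tends to $+\infty$. Join these tours and the wings by Lemma \ref{glue}. Step 1 makes this possible: if there is a free end, its tour goes last, and if there is a second one, its tour is reversed and goes first. Each translated $K$ is closed in $\R\setminus B$, so Proposition \ref{round} gives a Nash map $g:\R\to S$ satisfying \eqref{close} on all of them. Its image contains $T$. By the intermediate value theorem it also contains every $\phi([0,+\infty))$. Thus $g(\R)=S$, and Theorem \ref{main}(a) is proved.\qed

\section{Paths that are not clean}\label{s6}

\subsection{Proof of Theorem \ref{main}(c)}
The obstruction below is of the same kind as that in \cite[Ex.7.12]{fe1}. We place it along a segment of non-regular points.

\begin{example}\label{counter}
In $\R^3$, with coordinates $(x,y,z)$, let $S$ be the union of the four convex polytopes
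\begin{align*}
K_1&:=[-2,-1]\times[-1,1]^2,&K_2&:=\{-2\leq x\leq0,\ 2|z|\leq y\leq1\},\\
K_4&:=[1,2]\times[-1,1]^2,&K_3&:=\{0\leq x\leq2,\ 2|y|\leq z\leq1\}.
\end{align*}
It has pure dimension $3$, and $\Reg(S)=\Int(S)$. The triangular sections of $K_2$ and $K_3$ share only the origin, so $\Int(S)$ does not meet $\{x=0\}$. The set $\Int(S)\cap\{x<0\}$ lies between the connected set $\Int(K_1)\cup\Int(K_2)$ and its closure, so it is connected. The same holds for $x>0$. Hence $\Reg(S)$ has exactly two components.

The segment from $(-\frac32,0,0)$ to $(\frac32,0,0)$ lies in $S$ and has one end point in each component. So (v) and (vi) hold. Every point of $S$ is joined to one of these end points by a polygonal path in $S$ whose intermediate vertices lie in $\Int(S)$. So (vii) holds.

Suppose that an analytic path $(x(t),y(t),z(t))$ in $S$ joins $(-2,1,0)$ to $(2,0,1)$. Then $y^2+z^2\not\equiv0$, and the meromorphic function $\theta:=y^2/(y^2+z^2)$ is bounded on $[0,1]$, hence continuous. At some $t_0\in(0,1)$ the function $x$ changes sign from negative to positive. Just before $t_0$ the path is in $K_2$, so $\theta\geq\frac45$. Just after $t_0$ it is in $K_3$, so $\theta\leq\frac15$. This contradicts continuity. Therefore (iv) fails, and so do (i)--(iii).
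\end{example}

For $d>3$ the same arguments apply to $S\times[-1,1]^{d-3}$.\qed

\begin{remark}
The step of \cite{fe1} that fails for this example is Corollary 7.6. It is deduced from Proposition 7.8, whose proof assumes that a path lies in $\Reg(S)$ just before it enters a new component of $\Reg(S)$. This is true for clean paths, but not for the segment above.
\end{remark}

\subsection{Proof of Theorem \ref{main}(b)}
On a surface a curve has only two sides, and this allows us to push a path into the regular locus.

\begin{lem}\label{low}
Let $S$ have pure dimension $d\in\{1,2\}$, and let $\alpha:[0,1]\to S$ be an analytic path with end points in $M$. Then some clean analytic path in $S$ has the same end points.
\end{lem}
\begin{proof}
We may assume that $\alpha$ is not constant. If $d=1$, then $S\setminus M$ is finite and $\alpha$ is already clean. Let $d=2$. Choose $t_0$ with $\alpha(t_0)\in M$ and $\alpha'(t_0)\neq0$. Choose $\delta\in\Dd$ with $\delta(\alpha(t_0))\neq0$, and a tangent vector $\xi$ of $M$ at $\alpha(t_0)$ independent of $\alpha'(t_0)$.

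With $R$ as in Lemma \ref{tou}, the map $\Phi(t,s):=R(\alpha(t),s\xi)$ is analytic on a rectangle around $[0,1]\times\{0\}$. Near $(t_0,0)$ it equals $\rho(\alpha(t)+s\delta(\alpha(t))^2\xi)$, so there it has rank $2$ and values in $X$. By the identity principle all its values lie in $X$. Moreover, for $t$ outside a finite set $Z\subset[0,1]$, we have $\delta(\alpha(t))\neq0$ and $\Phi$ has rank $2$ at $(t,0)$. For such $t$, the set $X$ is contained in a smooth surface near $\alpha(t)$. Hence $\Phi$ maps neighborhoods of $(t,0)$ onto neighborhoods of $\alpha(t)$ in $X$.

Let $\{h=0\}$ be the Zariski closure of $\cl(S)\setminus M$, which has dimension $\leq1$. The set $M':=M\setminus\{h=0\}$ is dense in $S$, and it is open and closed in $X\setminus\{h=0\}$. Write $h\circ\Phi=s^ku$ with $u(\cdot,0)\not\equiv0$. Let $0=t_1<\cdots<t_r=1$ include $Z$ and the zeros of $u(\cdot,0)$ in $[0,1]$. For $N$ large and $c>0$ small, $u$ has no zero on
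\[
\Big\{(t,s):\ 0\leq t\leq1,\ 0<|s|\leq c\prod_{i=1}^r|t-t_i|^N\Big\}.
\]
Over each interval $(t_i,t_{i+1})$ this set consists of two connected regions, which $\Phi$ maps into $X\setminus\{h=0\}$. Since $\alpha(t)\in\cl(M')$, the image of at least one of them meets $M'$, and so lies in $M'$. Choose a sign and exponents $N_i\in\{N,N+1\}$ so that the graph of $p(t):=\pm c\prod_i(t-t_i)^{N_i}$ runs in such a region over every interval. Then $t\mapsto\Phi(t,p(t))$ equals $\alpha(t_i)$ at each $t_i$ and lies in $M$ at all other instants.
\end{proof}

Let $d\in\{1,2\}$. Condition (v) implies (vi), and (vi) implies (L) by Lemmas \ref{low} and \ref{link}. Now assume (vii), and join two points of $M$ by a path as in that condition. It is analytic except at finitely many instants, and near each of these it stays in one component of $M$. Applying the same two lemmas to the remaining pieces gives (L) again. By Section \ref{s5}, (L) implies all ten conditions.\qed

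\begin{thebibliography}{BCR}

\bibitem[BM]{bm} E. Bierstone, P.D. Milman: Semianalytic and subanalytic sets. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{67} (1988), 5--42.

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: \emph{Real algebraic geometry}. Ergeb. Math. Grenzgeb. (3) \textbf{36}, Springer, Berlin, 1998.

\bibitem[CF1]{cf1} A. Carbone, J.F. Fernando: Surjective Nash maps between semialgebraic sets. \emph{Adv. Math.} \textbf{438} (2024), 109288.

\bibitem[CF2]{cf2} A. Carbone, J.F. Fernando: Applications of the Nash double of a Nash manifold with corners. arXiv:2601.18515 (2026).

\bibitem[D]{vdd} L. van den Dries: \emph{Tame topology and o-minimal structures}. London Math. Soc. Lecture Note Ser. \textbf{248}, Cambridge Univ. Press, 1998.

\bibitem[Fe1]{fe1} J.F. Fernando: On Nash images of Euclidean spaces. \emph{Adv. Math.} \textbf{331} (2018), 627--719. Statements and numbering are quoted from arXiv:1503.05706, version of April 2018.

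\bibitem[Fe2]{fe2} J.F. Fernando: On a Nash curve selection lemma through finitely many points. arXiv:2504.03348 (2025).

\bibitem[FU]{fu} J.F. Fernando, C. Ueno: On polynomial images of a closed ball. \emph{J. Math. Soc. Japan} \textbf{75} (2023); arXiv:2401.12579.

\bibitem[M]{mi} J. Milnor: \emph{Singular points of complex hypersurfaces}. Ann. of Math. Stud. \textbf{61}, Princeton Univ. Press, 1968.

\bibitem[T]{to} J.-C. Tougeron: \emph{Id\'eaux de fonctions diff\'erentiables}. Ergeb. Math. Grenzgeb. \textbf{71}, Springer, Berlin, 1972.

\end{thebibliography}
\end{document}
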